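\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{question}[master]{Question}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\title{Generic bi-invariant metrics on countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
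We study the Polish space of bi-invariant metrics on a countable group. We construct one metric group $\Gr$ which is the completion of the generic bi-invariant metric on every countable acylindrically hyperbolic group without non-trivial finite normal subgroups, in particular on every countable non-abelian free group. The group $\Gr$ is extremely amenable, isometric to the Urysohn space and universal for Polish SIN groups. We characterize algebraically all countable groups whose generic completion is $\Gr$.

We also extend the theorem of Melleray and Tsankov on generic extreme amenability to a large class of non-abelian groups, which contains all right-angled Artin groups and the free group of countably infinite rank in every variety. These results solve two problems of Doucha.
\end{abstract}
\maketitle

\section*{Introduction}
A theorem of Melleray and Tsankov \cite{MeTs} says that a countable abelian group of infinite exponent is extremely amenable with respect to comeager many of its invariant metrics. Doucha \cite{Do} showed that the completion of such a group is generically isometric to the Urysohn space $\Ur$. He also showed that a countable abelian group isomorphic to the direct sum of infinitely many copies of itself has a \emph{generic} metric. This means that comeager many invariant metrics have the same completion, up to isometric isomorphism. Codenotti and Lupini \cite{CoLu} recently identified the generic completions of $\bigoplus\Rat/\Int$ and $\bigoplus\Int/N\Int$ with the universal groups of Niemiec \cite{Nie} and proved that they are L\'evy groups.

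All these results concern abelian groups. In \cite[Section 4]{Do} Doucha asks whether any countable non-abelian group has a generic bi-invariant metric, and whether the theorem of Melleray and Tsankov holds for any non-abelian group. We answer both questions.

\subsection*{Generic metrics}
In the presence of negative curvature a generic metric exists, and its completion does not depend on the group.

\begin{thm}\label{thmA}
There is a separable group $\Gr$ with a complete bi-invariant metric having the following properties.
\begin{enumerate}[(i)]
\item If $\Gamma$ is a countable acylindrically hyperbolic group without non-trivial finite normal subgroups, then for comeager many bi-invariant metrics on $\Gamma$ the completion is isometrically isomorphic to $\Gr$.
\item $\Gr$ is extremely amenable.
\item $\Gr$ is isometric to the Urysohn space.
\item Every Polish group with a compatible bi-invariant metric is topologically isomorphic to a closed subgroup of $\Gr$.
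\end{enumerate}
\end{thm}

Part (i) applies to non-abelian free groups, non-cyclic torsion-free hyperbolic groups, mapping class groups of closed orientable surfaces of genus at least $3$, and $\mathrm{Out}(F_n)$ for $n\geq3$; see \cite{Os}. In particular, all these groups are dense subgroups of one extremely amenable SIN group. The closest earlier result is in \cite{Do3}. There Doucha constructs a universal group with a \emph{bounded} bi-invariant metric, as the completion of a Fra\"iss\'e limit on the free group of infinite rank, and proves that it is generic in a suitable sense among bounded metric groups. Our $\Gr$ is an unbounded counterpart of that group.

We determine exactly which groups have $\Gr$ as their generic completion. For a subset $S$ of a group, let $\|g\|_S$ be the least number of conjugates of elements of $S\cup S^{-1}$ whose product is $g$, or $\infty$ if there is no such product. Elements $u$ of the free product $\Gamma*F_n$ are words with constants from $\Gamma$, and they have values $u(x)\in\Gamma$ for $x\in\Gamma^n$. A \emph{mixed inequality} of $\Gamma$ is a true statement of the form
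$$\|u(x)\|_{S(x)}\leq m\quad\text{for all }x\in\Gamma^n,$$
where $u\in\Gamma*F_n$, the set $S\subseteq\Gamma*F_n$ is finite, and $m\geq0$ is an integer. It is \emph{trivial} if $\|u\|_S\leq m$ holds in $\Gamma*F_n$. We call $\Gamma$ \emph{inequality free} if all its mixed inequalities are trivial. The case $m=0$ is the familiar notion of a mixed identity.

\begin{thm}\label{thmB}
For a countable group $\Gamma$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ is inequality free.
\item The bi-invariant metrics on $\Gamma$ with completion $\Gr$ form a comeager set.
\item The bi-invariant metrics on $\Gamma$ with completion $\Gr$ form a dense set.
\end{enumerate}
If they hold, then the bi-invariant metrics which make $\Gamma$ isometric to the rational Urysohn space also form a dense set.
\end{thm}

Acylindrical hyperbolicity enters through the theorem of Andr\'e and Fruchter \cite{AnFr}, which generalizes Merzlyakov's theorem \cite{Me} on the positive theory of free groups.

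\subsection*{Extreme amenability}
Here a different hypothesis is appropriate, one which allows the group to satisfy laws. We call $\Gamma$ \emph{irreducible} if it is not a finite union of proper subsets of the form
$$\{x\in\Gamma:\text{some product of conjugates of }u_1(x),\ldots,u_k(x)\text{ equals }1\},$$
where $u_1,\ldots,u_k\in\Gamma*\Int$ and each $u_i(x)$ is used once.

\begin{thm}\label{thmC}
If $\Gamma$ is countable and irreducible, then for comeager many bi-invariant metrics on $\Gamma$ the completion is extremely amenable.
\end{thm}

Abelian groups of infinite exponent are irreducible, so this gives a new proof of the theorem quoted at the beginning. Right-angled Artin groups are irreducible too, as is the free group of countably infinite rank in any variety, for instance a nilpotent, solvable or Burnside variety. The proof uses hypergraphs of large girth and large chromatic number, in the spirit of Ne\v set\v ril and R\"odl \cite{NeRo}, and needs no amenability of $\Gamma$.

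For acylindrically hyperbolic groups both of Doucha's questions get a complete answer.

\begin{cor}\label{corD}
Let $\Gamma$ be a countable acylindrically hyperbolic group and $K$ its maximal finite normal subgroup.
\begin{enumerate}[(i)]
\item $\Gamma$ has a generic bi-invariant metric if and only if $K$ is trivial.
\item If $K$ is central, then comeager many bi-invariant metrics on $\Gamma$ have an extremely amenable completion. Otherwise none does.
\end{enumerate}
\end{cor}

\section{Definitions and preliminaries}
A \emph{seminorm} on a group $G$ is a function $\lambda:G\to[0,\infty)$ such that
$$\lambda(1)=0,\quad\lambda(g^{-1})=\lambda(g)=\lambda(hgh^{-1}),\quad\lambda(gh)\leq\lambda(g)+\lambda(h).$$
It is a \emph{norm} if it vanishes only at $1$. Thus conjugation invariance is always included. The formula $d(g,h)=\lambda(g^{-1}h)$ identifies norms with bi-invariant metrics, and the completion of a normed group is a normed group. For countable $\Gamma$, the set $\Nor_\Gamma$ of norms is $G_\delta$ in $\Rea^\Gamma$, hence Polish. The truncation $\min(\lambda,R)$ of a norm at $R>0$ is a norm, so bounded norms are dense.

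A \emph{weighted family} in $G$ is a family of pairs $(s_i,c_i)$ with $s_i\in G$ and $c_i\geq0$. The associated \emph{length} $|g|$ is the infimum of $c_{i_1}+\dots+c_{i_k}$ over all expressions of $g$ as a product of conjugates of $s_{i_1}^{\pm1},\ldots,s_{i_k}^{\pm1}$. It is the greatest $[0,\infty]$-valued seminorm with $|s_i|\leq c_i$ for all $i$. If the weights are bounded away from zero, its truncations are norms.

We denote by $F_n$ the free group on $t_1,\ldots,t_n$, and by $\ell(w)$ the word length of $w\in F_n$. The restricted wreath product $G\wr\Int$ is always viewed as a quotient of $G*\langle t\rangle$, with $G$ in coordinate $0$ and $t$ acting as the shift.

The next proposition is the only way in which inequality freeness is used. It carries finite pieces of seminorms from $\Gamma*F_n$ down to $\Gamma$.

\begin{prop}\label{transfer}
Let $\Gamma$ be inequality free, $n\geq0$, and let $\nu$ be a seminorm on $\Gamma*F_n$. Let $u_1,\ldots,u_k\in\Gamma*F_n$, and let $c_j\geq\nu(u_j)$ be positive rationals. Then there are $x\in\Gamma^n$ and a bounded rational-valued norm $\lambda$ on $\Gamma$ such that
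$$\nu(u_j)\leq\lambda(u_j(x))\leq c_j\qquad(1\leq j\leq k).$$
\end{prop}
\begin{proof}
After rescaling, the $c_j$ are integers. Put $P=\Gamma*F_n$. Let $|\cdot|$ be the length on $P$ associated with the family $(u_j,c_j)$, and let $|\cdot|_x$ be the length on $\Gamma$ associated with $(u_j(x),c_j)$. For every $x$ we have
$$\nu(u_j)\leq|u_j|\leq c_j,\qquad |u_j(x)|_x\leq|u_j|.$$
It suffices to find $x$ for which the last inequality is an equality for all $j$, since then $\lambda=\min(|\cdot|_x,\max_jc_j)$ works. Put $N=\sum_j|u_j|$. We need $\sum_j|u_j(x)|_x\geq N$.

First we merge the words into one. Take a new variable $t$ and set
$$w=\prod_{j=1}^kt^ju_jt^{-j}\in P*\langle t\rangle.$$
On $P\wr\Int$ there is a $[0,\infty]$-valued seminorm equal to $\sum_i|g_i|$ at an element $(g_i)$ of the base group and to $\infty$ elsewhere. Its pull-back to $P*\langle t\rangle$ is at most $c_j$ at $u_j$ and equals $N$ at $w$. Hence $w$ has length at least $N$ in $P*\langle t\rangle$ with respect to the family $(u_j,c_j)$.

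Next we remove the weights. Take further variables $z_{j,i}$ for $1\leq i<c_j$, put $z_{j,c_j}=(z_{j,1}\cdots z_{j,c_j-1})^{-1}u_j$, and let $S$ be the set of all $z_{j,i}$ with $i\leq c_j$. We claim that $\|w\|_S\geq N$ in the enlarged free product. Suppose that $w$ is a product of $M$ conjugates of elements $z_{j,i}^{\pm1}$. For each $j$ choose an index $i(j)$ which is used least often. There is a retraction onto $P*\langle t\rangle$ sending each $z_{j,i(j)}$ to $u_j$ and all other $z_{j,i}$ to $1$. It turns the given product into an expression for $w$ of total weight at most $M$. Thus $M\geq N$.

Since $\Gamma$ is inequality free, there are values $x$ of the old variables and $y$ of the new ones with $\|w(x,y)\|_{S(x,y)}\geq N$. Each $u_j(x)$ is a product of $c_j$ elements of $S(x,y)$, so $\|\cdot\|_{S(x,y)}\leq|\cdot|_x$. As $w(x,y)$ is a product of conjugates of the $u_j(x)$, we get $N\leq\sum_j|u_j(x)|_x$.
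\end{proof}

\begin{defin}
The \emph{type} of a tuple $a\in G^n$ in a seminormed group $(G,\lambda)$ is the seminorm $\tp_\lambda(a):w\mapsto\lambda(w(a))$ on $F_n$. We omit $\lambda$ when it is clear. Following \cite{Do3}, we measure the distance between seminorms on $F_n$ by
$$\rho(p,q)=\sup_{w\neq1}\frac{|p(w)-q(w)|}{\ell(w)}.$$
A seminorm $p$ on $F_n$ is \emph{sublinear} if $\inf_{L\geq1}\frac1L\max_{\ell(w)\leq L}p(w)=0$. We write $T_n$ for the set of sublinear seminorms on $F_n$. A normed group is \emph{sublinear} if all types of its finite tuples are.
\end{defin}

Bounded norms are sublinear. For abelian groups sublinearity is Niemiec's condition $\mathcal O_0$. By bi-invariance, any two $n$-tuples in one group satisfy
\begin{equation}\label{lip}
\rho(\tp(a),\tp(b))\leq\max_id(a_i,b_i).
\end{equation}

\begin{lem}\label{sublin}
\begin{enumerate}[(i)]
\item If seminorms $q_k$ on $F_n$ converge pointwise to $p\in T_n$, then $\rho(q_k,p)\to0$. In particular $(T_n,\rho)$ is separable.
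\item The completion of a sublinear normed group is sublinear.
\item For countable $\Gamma$ the sublinear norms form a dense $G_\delta$ set $\Sub_\Gamma\subseteq\Nor_\Gamma$. For $a\in\Gamma^n$ the map $\lambda\mapsto\tp_\lambda(a)$ is continuous from $\Sub_\Gamma$ to $(T_n,\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Given $\varepsilon>0$, choose $L$ such that $p<\varepsilon L$ on $B=\{w:\ell(w)\leq L\}$. Suppose that $|q-p|<\varepsilon$ on $B$. Then $q<2\varepsilon L$ on $B$. Every $w\notin B$ is a product of at most $2\ell(w)/L$ elements of $B$, so $p(w),q(w)\leq4\varepsilon\ell(w)$. Hence $\rho(p,q)\leq4\varepsilon$. It follows that $\rho$ induces the product topology on $T_n$.

(ii) A $\rho$-limit of sublinear seminorms is sublinear, so \eqref{lip} applies.

(iii) The definition is a $G_\delta$ condition, and bounded norms satisfy it. Continuity follows from (i).
\end{proof}

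We shall need approximate amalgamation. The exact case $\varepsilon=0$ of the next lemma is due to Slutsky \cite{Sl}, and approximate amalgams of finitely generated metrics on free groups are used in \cite{Do3}. We give a direct proof.

\begin{lem}\label{amalg}
Let $(G,\lambda)$ and $(H,\mu)$ be seminormed groups, and let $a\in G^n$, $b\in H^n$ satisfy $\rho(\tp_\lambda(a),\tp_\mu(b))\leq\varepsilon$. Then there is a seminorm $\nu$ on $G*H$ which extends $\lambda$ and $\mu$ and satisfies $\nu(a_i^{-1}b_i)\leq\varepsilon$ for all $i$.
\end{lem}
\begin{proof}
Let $\nu$ be the length associated with the family of all pairs $(g,\lambda(g))$, $(h,\mu(h))$ and $(a_i^{-1}b_i,\varepsilon)$. By symmetry it suffices to show that $\nu\geq\lambda$ on $G$. So let $g\in G$ be a product of conjugates of $s_1,\ldots,s_k$, which are members of the family or their inverses and have total weight $c$. Put $s_0=g^{-1}$. We prove that $\lambda(g)\leq c$.

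Take connected CW complexes with fundamental groups $G$ and $H$, and join their base points by an edge with midpoint $o$. The resulting space $X$ is the union of two halves $X_G$ and $X_H$ meeting in $o$. Let $\Sigma$ be the $2$-sphere with open discs $D_0,\ldots,D_k$ removed, their closures being disjoint. A product of conjugates of $s_0,\ldots,s_k$ is trivial, so there is a map $f:\Sigma\to X$ sending each $\partial D_j$ to any prescribed loop in the free homotopy class of $s_j$. If $s_j$ was taken from $G$ or from $H$, we choose the loop in $X_G\setminus\{o\}$ or in $X_H\setminus\{o\}$, respectively. Otherwise $s_j=(a_i^{-1}b_i)^{\pm1}$, and we call $D_j$ \emph{mixed}. In this case we split $\partial D_j$ into two arcs, both running from a point $p_j$ to a point $q_j$. We map them to loops at $o$ which represent $a_i$ in $X_G$ and $b_i$ in $X_H$, and which meet $o$ only at their ends.

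Make $f$ transverse to $o$ without changing it on $\partial\Sigma$. Then $f^{-1}(o)$ is a compact $1$-manifold whose endpoints are the points $p_j,q_j$. Joining $p_j$ to $q_j$ by a chord in each mixed disc, we obtain finitely many disjoint circles in the sphere. Remove from each complementary region the discs and half-discs it contains. What remains is a planar surface which $f$ maps into $X_G$ or into $X_H$, and the two sides of each circle are of different kinds. If an oriented circle $C$ contains $k_C$ chords, then reading them in order gives a word $w_C\in F_n$ with $\ell(w_C)\leq k_C$. The boundary curve along $C$ represents $w_C(a)$ on the $G$-side and $w_C(b)$ on the $H$-side.

Say that something lies \emph{beyond} $C$ if $C$ separates it from $D_0$. Let $c(C)$ be the total weight of the discs which are crossed by $C$ or lie beyond it. We claim that
$$\lambda(w_C(a))\leq c(C)\quad\text{and}\quad\mu(w_C(b))\leq c(C).$$
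We use induction on the number of circles beyond $C$. Consider the planar surface adjacent to $C$ and beyond it, and suppose that it is mapped into $X_H$; the other case is symmetric. Its other boundary curves come from circles beyond $C$ and from discs labelled by elements of $H$. In a planar surface, any boundary curve is a product of conjugates of the others, suitably oriented. So the inductive hypothesis gives $\mu(w_C(b))\leq c(C)-\varepsilon k_C$. The assumption on the types then gives $\lambda(w_C(a))\leq c(C)$, which proves the claim.

Finally, the same estimate in the planar surface adjacent to $D_0$ yields $\lambda(g)\leq c$.
\end{proof}

A function $f$ on a subset $A$ of a metric space is \emph{Kat\v etov} if $|f(a)-f(b)|\leq d(a,b)\leq f(a)+f(b)$ for $a,b\in A$. A complete separable metric space is isometric to $\Ur$ if each Kat\v etov function on a finite subset is realized, up to an arbitrarily small error, as the distance from a point. A countable metric space with rational distances is the rational Urysohn space if each rational-valued Kat\v etov function on a finite subset is realized exactly. See \cite[Chapter 5]{Pe}. We use the following case of Doucha's extension theorem for Graev metrics.

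\begin{fact}[{\cite[Theorem 0.2]{Do2}}]\label{katetov}
Let $(G,\lambda)$ be a normed group and $f$ a positive Kat\v etov function on a finite set $A\subseteq G$. Then $\lambda$ extends to a norm $\nu$ on $G*\langle t\rangle$ with $\nu(a^{-1}t)=f(a)$ for $a\in A$.
\end{fact}

\section{Extremely amenable norms}
A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. Call a subset of $\Gamma^n$ \emph{basic} if it has the form
$$\{x\in\Gamma^n:1\in u_1(x)^\Gamma\cdots u_k(x)^\Gamma\},\qquad u_1,\ldots,u_k\in\Gamma*F_n,$$
where $g^\Gamma$ is the conjugacy class of $g$. Thus $\Gamma$ is irreducible if it is not covered by finitely many proper basic subsets.

\begin{lem}\label{irredn}
If $\Gamma$ is irreducible, then no $\Gamma^n$ is covered by finitely many proper basic subsets.
\end{lem}
\begin{proof}
We use induction on $n$. Slices of basic sets are basic. Given proper basic sets $C_1,\ldots,C_r\subseteq\Gamma^n\times\Gamma$, choose $y_j\in\Gamma$ such that $\{x:(x,y_j)\in C_j\}$ is proper. Pick $x\in\Gamma^n$ outside these $r$ sets. Then each set $\{y:(x,y)\in C_j\}$ is proper, so some $y$ avoids all of them.
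\end{proof}

Let $F\subseteq\Gamma$ be finite with $1\in F$, let $k\geq1$ and $\varepsilon>0$. Denote by $\mathcal R(F,k,\varepsilon)$ the set of those $\lambda\in\Nor_\Gamma$ for which there is a finite set $S\subseteq\Gamma$ with the following property: for every colouring of $S$ by $k$ colours there are elements $s_f\in S$, $f\in F$, all of one colour, with $d(s_f,fs_1)<\varepsilon$. This set is open in $\Nor_\Gamma$. The next lemma is a form of the usual Ramsey criterion for extreme amenability, see \cite{Pe}.

\begin{lem}\label{criterion}
If $\lambda$ belongs to all the sets $\mathcal R(F,k,\varepsilon)$ with $\varepsilon$ rational, then the completion of $(\Gamma,\lambda)$ is extremely amenable.
\end{lem}
\begin{proof}
Let the completion act continuously on a compact space $X$, and fix $x_0\in X$. Let $F\ni1$ be finite and let $W$ be a symmetric entourage of $X$. By compactness there is a rational $\varepsilon>0$ such that $(gx,x)\in W$ for all $x$ whenever $\lambda(g)<\varepsilon$. Cover $X$ by $W$-small sets $A_1,\ldots,A_k$, and colour $s\in\Gamma$ by an index $i$ with $sx_0\in A_i$. Take elements $s_f$ as in the definition and put $y=s_1x_0$. Since $fy=(fs_1s_f^{-1})s_fx_0$, we have $(fy,s_fx_0)\in W$. Also $(s_fx_0,y)\in W$. Hence $(fy,y)\in W\circ W$ for all $f\in F$. A cluster point of the net of these points $y$ is fixed by $\Gamma$, and so by its completion.
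\end{proof}

\begin{fact}[Erd\H os and Hajnal \cite{ErHa}]\label{EH}
For all $r\geq2$ and $k,m\geq1$ there is a finite $r$-uniform hypergraph without cycles of length at most $m$ in which every colouring of the vertices by $k$ colours has a monochromatic edge.
\end{fact}

Any $m$ or fewer edges of such a hypergraph form a forest. They can therefore be ordered so that each meets the union of the preceding ones in at most one vertex.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{criterion} it suffices to show that each $\mathcal R(F,k,\varepsilon)$ is dense. We may assume that $|F|\geq2$. Fix $\lambda_0\in\Nor_\Gamma$, a finite set $E\subseteq\Gamma$ and $0<\eta<\varepsilon$. Choose $R>\max_E\lambda_0$ and an integer $m\geq R/\eta$. Take a hypergraph given by Fact \ref{EH} for $|F|,k,m$, with vertex set $\{1,\ldots,n\}$. For every edge $e$ fix a bijection $f\mapsto v(e,f)$ from $F$ onto $e$, and put
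$$r_{e,f}=t_{v(e,f)}^{-1}\,f\,t_{v(e,1)}\in\Gamma*F_n.$$

For any set of at most $m$ edges there is $y\in\Gamma^n$ such that $r_{e,f}(y)=1$ for all these edges $e$ and all $f\in F$. Indeed, treat the edges in the order described above. When we reach $e$, at most one of its vertices, say $v(e,f_0)$, has been given a value $g$; if there is none, take $f_0=g=1$. We set $y_{v(e,f)}=ff_0^{-1}g$ for $f\in F$.

Consider the finitely many basic sets defined by sequences of at most $m+1$ words, each of which is an element of $E^{\pm1}$ or some $r_{e,f}^{\pm1}$. By Lemma \ref{irredn} there is $x\in\Gamma^n$ outside all of those which are proper. Let $|\cdot|$ be the length on $\Gamma$ associated with the pairs
$$(g,\lambda_0(g)+\eta)\ \text{ for }g\in E,\qquad(r_{e,f}(x),\eta)\ \text{ for all }e,f,$$
and let $\lambda=\min(|\cdot|,R)$. This is a norm, and $\lambda\leq\lambda_0+\eta$ on $E$.

We claim that $\lambda\geq\lambda_0$ on $E$. Otherwise some $g\in E$ is a product of conjugates of members of the family and their inverses, of total weight less than $\lambda_0(g)$. There are at most $m$ factors. So $x$ lies in the basic set defined by $g^{-1}$ and the corresponding words, and by the choice of $x$ this set is all of $\Gamma^n$. In particular it contains a point $y$ at which all the words $r_{e,f}$ involved vanish. Thus $g$ is a product of conjugates of just the factors from $E^{\pm1}$. Then $\lambda_0(g)$ is at most their total weight, a contradiction.

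Finally, let $S=\{x_1,\ldots,x_n\}$. A colouring of $S$ by $k$ colours induces a colouring of the vertices, which has a monochromatic edge $e$. The elements $s_f=x_{v(e,f)}$ satisfy $d(s_f,fs_1)=\lambda(r_{e,f}(x))\leq\eta<\varepsilon$. Hence $\lambda\in\mathcal R(F,k,\varepsilon)$.
\end{proof}

\begin{prop}\label{examples}
The following groups are irreducible:
\begin{enumerate}[(i)]
\item abelian groups $\Gamma$ such that each $k\Gamma$ is trivial or infinite, in particular those of infinite exponent;
\item the free group of countably infinite rank in any variety;
\item finite direct products of irreducible groups.
\end{enumerate}
\end{prop}
\begin{proof}
(i) A non-empty proper basic set is a coset of the kernel of some map $x\mapsto kx$ with $k\Gamma\neq0$, and this kernel has infinite index. By B.~H.~Neumann's lemma, finitely many such cosets do not cover $\Gamma$.

(ii) Given finitely many basic sets, take a free generator $x$ which is not needed to write their constants. For every $y\in\Gamma$ some endomorphism fixes the constants and maps $x$ to $y$. So any of these sets which contains $x$ equals $\Gamma$.

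(iii) A basic subset of $\Gamma_1\times\Gamma_2$ is a product $C_1\times C_2$ of basic sets, and if it is proper then so is $C_1$ or $C_2$. Given finitely many of them, choose $x_1$ outside all the proper sets $C_1$ and $x_2$ outside all the proper sets $C_2$.
\end{proof}

\section{Generic norms}
We first isolate the property which determines $\Gr$. It is modelled on that of the Gurarij space, and the uniqueness argument is the usual approximate back-and-forth; compare \cite{KuSo,BY,Do3,Do}.

\begin{defin}
A sublinear normed group $G$ has the \emph{extension property} if the following holds. Whenever $0\leq n\leq m$, $a\in G^n$, $p\in T_m$, $\varepsilon>\rho(\tp(a),p|_{F_n})$ and $\delta>0$, there is $b\in G^m$ with
$$d(a_i,b_i)<\varepsilon\ \text{ for }i\leq n,\qquad\rho(\tp(b),p)<\delta.$$
\end{defin}

\begin{lem}\label{exact}
A sublinear normed group has the extension property if and only if its completion does. In a complete group with this property, $b$ can be chosen with $\tp(b)=p$.
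\end{lem}
\begin{proof}
Suppose that $G$ has the property and that $a$ lies in the completion. Choose $\theta>0$ with $\rho(\tp(a),p|_{F_n})+2\theta<\varepsilon$, and a tuple $a'$ in $G$ within $\theta$ of $a$. By \eqref{lip} we can apply the property to $a'$ and $\varepsilon-\theta$. Conversely, a tuple $b$ found in the completion can be moved into $G$, because the required inequalities are strict.

Now let $G$ be complete. Choose $\varepsilon'$ with $\rho(\tp(a),p|_{F_n})<\varepsilon'<\varepsilon$, and numbers $\delta_k>0$ with $\sum_k\delta_k<\varepsilon-\varepsilon'$. Find $b^0$ using $\varepsilon'$ and $\delta_0$. Then apply the property with $n=m$ to find successively $b^{k+1}$ within $\delta_k$ of $b^k$ such that $\rho(\tp(b^{k+1}),p)<\delta_{k+1}$. The limit is as required.
\end{proof}

\begin{prop}\label{unique}
Let $G$ be a complete separable group with the extension property.
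\begin{enumerate}[(i)]
\item If $H$ is another such group, then $G$ and $H$ are isometrically isomorphic. Given $\varepsilon>0$ and tuples $a^0$ in $G$ and $b^0$ in $H$ of the same type, the isomorphism can be chosen to map $a^0$ to within $\varepsilon$ of $b^0$.
\item Every separable sublinear normed group embeds isometrically into $G$ as a subgroup.
\item $G$ is isometric to $\Ur$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $(g_k)_{k\geq0}$ and $(h_k)_{k\geq0}$ list countable dense subsets of $G$ and $H$, each element infinitely often. Put $\varepsilon_k=2^{-k-2}\varepsilon$. We start from $a^0$ and $b^0$, which may be empty. Suppose that tuples $a^k$ and $b^k$ of the same type have been found. By Lemma \ref{exact} there is a tuple $b'$ in $H$ of the same type as $(a^k,g_k)$ whose initial part is within $\varepsilon_k$ of $b^k$. Put $b^{k+1}=(b',h_k)$. In the same way there is a tuple $a^{k+1}$ in $G$ of the same type as $b^{k+1}$ whose initial part is within $\varepsilon_k$ of $(a^k,g_k)$.

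The limits $a_i=\lim_ka^k_i$ and $b_i=\lim_kb^k_i$ exist, and corresponding words in the $a_i$ and the $b_i$ have equal norms. Each $g_k$ is within $\sum_{j\geq k}\varepsilon_j$ of some $a_i$, so the $a_i$ are dense in $G$. Likewise the $b_i$ are dense in $H$. Hence $a_i\mapsto b_i$ extends to an isometric isomorphism. The coordinates of $a^0$ and $b^0$ have each moved by at most $\varepsilon/2$.

(ii) Let $(h_k)_{k\geq1}$ be dense in the given group. Choose successively $a^k\in G^k$ of the same type as $(h_1,\ldots,h_k)$, with the initial part of $a^{k+1}$ within $2^{-k}$ of $a^k$. Then $h_i\mapsto\lim_ka^k_i$ extends to the required embedding.

(iii) Let $f$ be a Kat\v etov function on $\{a_1,\ldots,a_n\}\subseteq G$ and let $\varepsilon>0$. We may assume that $f$ is positive. Take $\nu$ from Fact \ref{katetov} and put $p=\min(\tp_\nu(a,t),R)\in T_{n+1}$. By Lemma \ref{sublin}(i) we can choose $R>\max f$ so large that $\rho(\tp(a),p|_{F_n})<\varepsilon$. There is a tuple $b$ of type $p$ with $d(a_i,b_i)<\varepsilon$ for $i\leq n$. Then $|d(b_{n+1},a_i)-f(a_i)|<\varepsilon$ for all $i\leq n$.
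\end{proof}

\begin{prop}\label{comeager}
If $\Gamma$ is countable and inequality free, then comeager many norms on $\Gamma$ are sublinear and have the extension property.
\end{prop}
\begin{proof}
For $n\leq m$, $a\in\Gamma^n$, $p\in T_m$ and $\varepsilon,\delta>0$, let $O(a,p,\varepsilon,\delta)$ be the set of those $\lambda\in\Sub_\Gamma$ for which at least one of the following holds:
\begin{enumerate}[(a)]
\item $\rho(\tp_\lambda(a),p|_{F_n})>\varepsilon$;
\item some $b\in\Gamma^m$ satisfies $\lambda(a_i^{-1}b_i)<\varepsilon+\delta$ for $i\leq n$ and $\rho(\tp_\lambda(b),p)<\delta$.
\end{enumerate}
By Lemma \ref{sublin}(iii) this set is open in $\Sub_\Gamma$. We show that it is dense.

Let $\lambda_0\in\Sub_\Gamma$ fail (a), and let $E\subseteq\Gamma$ be finite. By Lemma \ref{amalg} there is a seminorm $\nu$ on $\Gamma*F_m$ which extends $\lambda_0$ and $p$ and has $\nu(a_i^{-1}t_i)\leq\varepsilon$ for $i\leq n$. By Lemma \ref{sublin}(i) there are a finite set $B\subseteq F_m$ and $0<\eta<\delta$ such that every seminorm within $\eta$ of $p$ on $B$ is at $\rho$-distance less than $\delta$ from $p$. We may take $\eta$ as small as we like. Proposition \ref{transfer} gives $b\in\Gamma^m$ and a bounded norm $\lambda$ such that
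$$|\lambda(u(b))-\nu(u)|<\eta\quad\text{for }u\in E\cup B\cup\{a_i^{-1}t_i:i\leq n\}.$$
Then $\lambda$ is within $\eta$ of $\lambda_0$ on $E$, and it satisfies (b).

Let $\lambda$ belong to all the sets $O(a,p,\varepsilon,\delta)$ with $\varepsilon,\delta$ rational and $p$ in a fixed countable dense subset $D_m$ of $T_m$. Comeager many norms do so. Let $a,p,\varepsilon,\delta$ be as in the definition of the extension property. Choose a rational $\varepsilon'$ with $\rho(\tp_\lambda(a),p|_{F_n})<\varepsilon'<\varepsilon$, and a rational $0<\delta'<\min(\delta/2,\varepsilon-\varepsilon')$. Choose $p'\in D_m$ with $\rho(p,p')<\delta/2$ and $\rho(\tp_\lambda(a),p'|_{F_n})<\varepsilon'$. Condition (b) for $O(a,p',\varepsilon',\delta')$ provides the required tuple $b$.
\end{proof}

The free group $F_\infty$ of countably infinite rank is inequality free. Indeed, given $u$ and $S$, let $A$ be a finitely generated free factor containing their constants, and let $x$ consist of distinct free generators of a complementary factor. Evaluation at $x$ identifies $A*F_n$ with a retract of $F_\infty$, so $\|u(x)\|_{S(x)}\geq\|u\|_S$. The preceding results therefore justify the following definition.

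\begin{defin}
$\Gr$ is the complete separable sublinear normed group with the extension property, which is unique up to isometric isomorphism.
\end{defin}

\begin{proof}[Proof of Theorem \ref{thmB}]
The implication (i)$\Rightarrow$(ii) follows from Proposition \ref{comeager} and Lemma \ref{exact}. The implication (ii)$\Rightarrow$(iii) is the Baire category theorem.

Assume (iii). Let $u\in\Gamma*F_n$ and a finite set $S\subseteq\Gamma*F_n$ satisfy $\|u\|_S>m$. Put $\nu=\min(\|\cdot\|_S,m+1)$. Let $a\in\Gamma^k$ list the constants occurring in $u$ and $S$, so that $u$ and the elements of $S$ are words of length at most some $L\geq1$ in $a,t_1,\ldots,t_n$. Let $p=\tp_\nu(a,t_1,\ldots,t_n)\in T_{k+n}$, and fix $\varepsilon>0$ with $2\varepsilon L(m+1)<1$.

The seminorm $\nu|_\Gamma$ is a pointwise limit of norms, as one sees by adding a small constant off the identity. By (iii) and Lemma \ref{sublin}(i), there is a norm $\lambda$ with completion $\Gr$ such that $\rho(\tp_\lambda(a),p|_{F_k})<\varepsilon$. By Lemma \ref{exact}, $(\Gamma,\lambda)$ has the extension property. So there is $(a',x)\in\Gamma^{k+n}$ with $a'$ within $\varepsilon$ of $a$ and $\rho(\tp_\lambda(a',x),p)<\varepsilon$. By \eqref{lip}, $\rho(\tp_\lambda(a,x),p)<2\varepsilon$. Consequently $\lambda\leq1+2\varepsilon L$ on $S(x)$, while
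$$\lambda(u(x))\geq m+1-2\varepsilon L>m(1+2\varepsilon L).$$
Thus $\|u(x)\|_{S(x)}>m$. This proves (i).

It remains to prove the last assertion. By Proposition \ref{transfer} with $n=0$, rational-valued norms are dense. Start with such a norm $\lambda_1$ and a finite set $E_1\subseteq\Gamma$. List all pairs $(A,f)$, where $A\subseteq\Gamma$ is finite and non-empty and $f:A\to\Rat_{>0}$. At step $k$, enlarge $E_k$ to contain the $k$-th element of $\Gamma$ and the set $A^{-1}A$, where $(A,f)$ is the $k$-th pair. If $f$ is not Kat\v etov for $\lambda_k$, put $\lambda_{k+1}=\lambda_k$ and $E_{k+1}=E_k$. Otherwise take the extension $\nu$ of $\lambda_k$ from Fact \ref{katetov}. Apply Proposition \ref{transfer} to the elements of $E_k\setminus\{1\}$ and the words $a^{-1}t$, $a\in A$, with $c_j=\nu(u_j)$. We get $x\in\Gamma$ and a rational-valued norm $\lambda_{k+1}$ which agrees with $\lambda_k$ on $E_k$ and has $\lambda_{k+1}(a^{-1}x)=f(a)$ for $a\in A$. Put $E_{k+1}=E_k\cup A^{-1}x$.

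The norms $\lambda_k$ stabilize pointwise. Their limit agrees with $\lambda_1$ on $E_1$ and realizes every rational-valued Kat\v etov function on a finite set.
\end{proof}

\subsection{Acylindrically hyperbolic groups}
A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Os}. Such a group $\Gamma$ has a unique maximal finite normal subgroup $K(\Gamma)$, see \cite{DGO}. The quotient $\Gamma/K(\Gamma)$ is again acylindrically hyperbolic \cite{Hu}, and it has no non-trivial finite normal subgroups. The free product of an infinite group with $\Int$ also has these two properties.

\begin{fact}[Andr\'e and Fruchter {\cite[Theorem 1.1]{AnFr}}]\label{AF}
Let $\Gamma$ be acylindrically hyperbolic and let
$$\Gamma'=\langle\Gamma,t\mid tk=kt\text{ for }k\in K(\Gamma)\rangle.$$
Then the inclusion $\Gamma\leq\Gamma'$ is $\exists\forall\exists$-elementary. In particular, every $\forall\exists$ sentence with parameters from $\Gamma$ which is true in $\Gamma$ is true in $\Gamma'$.
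\end{fact}

\begin{lem}\label{AHlem}
Let $\Gamma$ be acylindrically hyperbolic. If $K(\Gamma)$ is trivial, then $\Gamma$ is inequality free. If $K(\Gamma)$ is central, then $\Gamma$ is irreducible.
\end{lem}
\begin{proof}
A mixed inequality in $n$ variables is a $\forall\exists$ sentence with parameters, the existential variables being the conjugators. If $K(\Gamma)$ is trivial, then Fact \ref{AF} carries it successively to $\Gamma*F_1,\ldots,\Gamma*F_n$. Substituting $x=(t_1,\ldots,t_n)$ shows that it is trivial.

The statement that finitely many given basic sets cover $\Gamma$ is also a $\forall\exists$ sentence. If it holds in $\Gamma$, then the condition defining one of these sets is satisfied by $t$ in $\Gamma'$. If $K(\Gamma)$ is central, then for every $x\in\Gamma$ there is a retraction $\Gamma'\to\Gamma$ with $t\mapsto x$. So that basic set is all of $\Gamma$.
\end{proof}

A right-angled Artin group is a direct product of copies of $\Int$ and of torsion-free acylindrically hyperbolic groups \cite[Section 8]{Os}. It is therefore irreducible, by Lemma \ref{AHlem} and Proposition \ref{examples}.

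\begin{proof}[Proof of Theorem \ref{thmA}]
Part (i) follows from Lemma \ref{AHlem} and Theorem \ref{thmB}. The group $F_\infty$ is both inequality free and irreducible. By Theorems \ref{thmB} and \ref{thmC}, some norm on it has a completion which is isomorphic to $\Gr$ and extremely amenable. This gives (ii). Part (iii) is Proposition \ref{unique}(iii). For (iv), truncate a compatible bi-invariant metric and apply Proposition \ref{unique}(ii). The image is a Polish subgroup of $\Gr$, hence closed.
\end{proof}

To prove Corollary \ref{corD} we show that a finite normal subgroup prevents genericity.

\begin{prop}\label{nogeneric}
Let $K$ be a non-trivial finite normal subgroup of a countable group $\Gamma$ such that $\Gamma/K$ is inequality free. Then the norms on $\Gamma$ whose completion is isometrically isomorphic to a given normed group form a meager set.
\end{prop}
\begin{proof}
For $g\in\Gamma$, $N\geq1$ and rational $\delta>0$, consider the open set $O$ of norms for which some $y\in\Gamma$ satisfies
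$$d(y^igy^{-i},y^jgy^{-j})>d(g,K)-\delta\qquad(0\leq i<j\leq N).$$
We show that $O$ is dense. Let $\lambda_0$ be a norm bounded by $R$, let $E\supseteq gK$ be finite, and let $0<\eta<\delta/2$. Denote by $\pi:\Gamma\to Q=\Gamma/K$ the quotient map and by $\bar\lambda_0$ the quotient norm. Define a seminorm on $Q\wr\Int$ as $\max_i\bar\lambda_0(q_i)$ at an element $(q_i)$ of the base group, and as $R$ elsewhere. Its pull-back $\nu$ to $Q*\langle t\rangle$ extends $\bar\lambda_0$, and the elements $t^i\pi(g)t^{-i}$ are at mutual distance $\bar\lambda_0(\pi(g))$.

By Proposition \ref{transfer} there are $y\in\Gamma$ and a norm $\mu$ on $Q$ such that $\mu\leq\bar\lambda_0+\eta$ on $\pi(E)$, and the elements $\pi(y^igy^{-i})$, $0\leq i\leq N$, are at mutual $\mu$-distance at least $\bar\lambda_0(\pi(g))$. The norm $\lambda=\max(\lambda_0,\mu\circ\pi)$ is within $\eta$ of $\lambda_0$ on $E$. In particular $d_\lambda(g,K)\leq\bar\lambda_0(\pi(g))+\eta$, so $\lambda\in O$.

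Let $\lambda$ lie in all the sets $O$, and let $G$ be the completion. The subgroup $K$ is closed, so it is normal in $G$. Let $z\in G\setminus K$ and $r=d(z,K)>0$. Choose $g\in\Gamma$ with $d(g,z)<r/4$, and take $\delta<r/4$. For each $N$, the corresponding $y$ gives $N+1$ distinct conjugates $y^izy^{-i}$. Hence $K$ is exactly the set of elements of $G$ with finite conjugacy class. The finite set $\lambda(K)\subseteq\Rea$ therefore depends only on the isometric isomorphism type of $G$.

Finally, fix $k\in K\setminus\{1\}$. For every finite $\Phi\subseteq\Rea$ the set $\{\lambda:\lambda(k)\in\Phi\}$ is closed. It has empty interior, since norms can be rescaled. The proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Part (i) follows from Theorem \ref{thmA}, Lemma \ref{AHlem} and Proposition \ref{nogeneric}. If $K$ is central, then Lemma \ref{AHlem} and Theorem \ref{thmC} apply. Otherwise the conjugacy class of a non-central element of $K$ is a finite set, on which every completion of $\Gamma$ acts continuously and without fixed points.
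\end{proof}

\begin{remark}
Theorem \ref{thmB} is not confined to hyperbolic geometry. Coulon, Fournier-Facio and Ho \cite{CFH} construct simple torsion-free Tarski monsters $\Gamma$ for which the inclusion $\Gamma\leq\Gamma*\Int$ is $\exists\forall\exists$-elementary. By the proof of Lemma \ref{AHlem} these groups are inequality free, so their generic completion is $\Gr$ as well.

On the other hand, the absence of non-trivial mixed identities is not enough. A countable existentially closed group has none. But each of its elements is a product of four conjugates of any given non-trivial element, so all norms on it are discrete.
\end{remark}

\section{Problems}
The abelian groups of Niemiec are L\'evy groups, with concentration of measure along finite subgroups \cite{CoLu}. No such proof of Theorem \ref{thmA}(ii) is possible. Indeed, $\Gr$ contains $\mathrm{SO}(3)$, which cannot be approximated by finite groups with bi-invariant metrics \cite{NST}. So $\Gr$ has no dense locally finite subgroup.

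\begin{question}
Does $\Gr$ contain an increasing sequence of compact subgroups with dense union? Is it a L\'evy group?
\end{question}

Theorem \ref{thmC} covers many groups which are not inequality free. For them our proof of uniqueness does not apply, because Lemma \ref{amalg} relies on free products.

\begin{question}
Does $F_2\times F_2$ have a generic bi-invariant metric? For which varieties does the free group of countably infinite rank have one?
\end{question}

\end{document}
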